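\documentclass[10pt,journal,onecolumn,a4paper]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\G}{\mathsf{G}}
\newcommand{\Pe}{P_{\mathrm e}}
\newcommand{\RCU}{\mathrm{RCU}}
\newcommand{\Rin}{R_{\mathrm{in}}}
\newcommand{\Rcr}{R_{\mathrm{cr}}}
\newcommand{\ind}[1]{\mathbf{1}_{\{#1\}}}
\newcommand{\dd}{\mathrm{d}}
\title{Explicit Codes That Meet\\ The Sphere Packing Bound}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Codes whose error exponent equals the sphere packing exponent are constructed deterministically in polynomial time. They concatenate a Reed--Solomon code with a nonlinear inner code of logarithmic length. On every memoryless channel with a finite input set, and at every rate above three quarters of the capacity, their error probability under maximum likelihood decoding exceeds the random coding union bound only by a negligible term. They therefore attain the random coding exponent at these rates, as well as the channel dispersion. For binary input symmetric channels the entire interval between the critical rate and the capacity is covered. The same holds for the Gaussian channel, up to an arbitrarily small loss in the exponent. No polynomial time decoder is claimed.
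\end{abstract}

\tableofcontents

\section{Introduction}
The sphere packing bound (SPB) limits how fast the error probability of a code can decay with the block length. It holds for very general memoryless channels, with a polynomial prefactor \cite{spb}, and above the critical rate its exponent is achievable \cite{elias,shannon59,gallager65,sgb}. The achievability proofs, however, do not exhibit a code. They average over an ensemble that is too large to search, or they select the codewords one at a time from an exponentially large set.

Codes that can be written down in polynomial time have had smaller proven exponents. Forney's concatenated codes \cite{forney}, made explicit by the method of Justesen \cite{justesen,delsarte,uyematsu}, have an exponent that is cubic in the gap to capacity, whereas the optimal exponent is quadratic. The multilevel codes of Blokh and Zyablov \cite{bz} recover about a quarter of the optimal exponent near the capacity. Expander codes lower the complexity of such schemes \cite{bargzemor}. Polar codes \cite{arikan} can approach the optimal power law for the gap to capacity \cite{gry}, but their error probability is not exponentially small. All of these codes have efficient decoders. Yet even if maximum likelihood (ML) decoding is allowed, we know of no explicit family that has been shown to attain the sphere packing exponent (SPE), or the dispersion, of a fixed noisy discrete channel.

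Theorem~\ref{thm:rcu}, in \S\ref{sec:main}, provides such families. It bounds the error probability of an explicit code by the random coding union (RCU) bound of \cite{ppv} plus a negligible term. It has the following consequences.
\begin{itemize}
\item On every channel with a finite input set and capacity $C$, explicit codes attain the random coding exponent at all rates above $\frac34C$. At those of these rates that exceed the critical rate, they meet the SPB up to a polynomial factor.
\item On discrete channels, explicit codes attain the normal approximation. If all transition probabilities are positive, their size is within a constant factor of the largest possible.
\item On every binary input symmetric channel, explicit codes attain the reliability function at \emph{all} rates between the critical rate and the capacity.
\end{itemize}
Theorem~\ref{thm:cost} treats composition constraints, and hence cost constraints. Its proof also covers the Gaussian channel at all rates above the critical rate.

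The closest earlier results are randomized. Thommesen \cite{thommesen} showed that a Reed--Solomon code concatenated with independent random inner codes attains the random coding exponent under ML decoding. Barg, Justesen, and Thommesen \cite{bjt} fixed the inner code and randomized the outer one. Derandomizing such concatenations has been studied for the minimum distance in \cite{dmw}. We take from \cite{thommesen} the choice of an inner rate above the capacity. Our observation is that the remaining randomness is unnecessary, because the message supplies it. If the inner code is nonlinear and has small Fourier coefficients, then two randomly chosen codewords behave like two independent random words, even on the exponentially rare events that cause errors. The Fourier argument for the outer code is related to the one used for leakage from Shamir's secret sharing scheme in \cite{bdir}. The error analysis follows Augustin's variant of Gallager's bound, as presented in \cite[\S2.4]{spb}.

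The results have three limitations. Construction and encoding take polynomial time, but our decoders do not. The error probability is averaged over the messages. Finally, for general channels we do not reach every rate above the critical rate.

We first fix the notation and define explicit codes. In \S\ref{sec:prelim} we recall the information measures and the properties of Reed--Solomon codes that we need. In \S\ref{sec:main} we state the theorems and then prove them. In \S\ref{sec:examples} we evaluate their hypotheses for binary input symmetric channels and the Gaussian channel. In \S\ref{sec:discussion} we discuss why the method works and what remains open.

\subsection{Notational Conventions}
Rates are in nats. The \emph{composition} of a word is its empirical distribution, and the \emph{joint composition} of two words is the empirical distribution of their letter pairs. The words in $\X^b$ fall into at most $(b+1)^{|\X|}$ composition classes, and the class with composition $\hat P$ has $P^b$-probability at most $e^{-bD_1(\hat P\|P)}$, where $D_1$ is the Kullback--Leibler divergence.

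Throughout, $q$ is a power of two and $\chi(a)=(-1)^{\operatorname{Tr}a}$ is the canonical character of the field $\F_q$. We write $|u|$ for the Hamming weight of a vector or a scalar over $\F_q$, and $\wedge$ for the minimum. Asymptotic inequalities are asserted for all sufficiently large $n$.

\subsection{Channel Model}
A channel $W$ assigns to each letter $x$ of a finite set $\X$ a probability measure $W(x)$ on an arbitrary output space. It is called discrete if the output space is finite. The channel is used $n$ times, without memory or feedback. A code consists of words $x_1,\ldots,x_M\in\X^n$, and $\Pe$ is its error probability for equiprobable messages under ML decoding. Any other decoder gives an upper bound on $\Pe$. Once an input distribution $P$ is chosen, we delete the letters with $P(x)=0$.

\subsection{Explicit Codes}
A \emph{size sequence of rate $R$} is a sequence of powers of two $M_n$ with $\frac1n\ln M_n\to R$.

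\begin{definition}
A sequence of codes is \emph{explicit} if a deterministic algorithm, given $n$ and the binary expansions of $M_n$ and $m$, outputs $x_m$ in time polynomial in $n$.
\end{definition}

Our algorithm depends on the channel only through finitely many rational constants and an input distribution $P$, of which it reads $O(\ln n)$ binary digits. We assume that these digits are available in polynomial time, which is automatic when $P$ is rational.

\section{Preliminaries}\label{sec:prelim}
\subsection{Augustin Information and Tilting}
Let $D_\alpha$ be the R\'enyi divergence of order $\alpha$, and let $D_\alpha(W\|Q|P)=\sum_xP(x)D_\alpha(W(x)\|Q)$. The Augustin information is $I_\alpha=I_\alpha(P;W)=\min_QD_\alpha(W\|Q|P)$. Fix $\alpha\in[\frac12,1]$, let $Q$ be the minimizer, called the Augustin mean, and put
\[
\rho=\tfrac{1-\alpha}{\alpha}\in[0,1],\qquad d(x)=D_\alpha(W(x)\|Q).
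\]
The measure $Q$ dominates every $W(x)$. The tilted channel $V$ is defined by its density
\[
\lambda(x,y)=\tfrac{\dd V(x)}{\dd Q}(y)=e^{(1-\alpha)d(x)}\Big(\tfrac{\dd W(x)}{\dd Q}(y)\Big)^{\alpha}.
\]
We use two identities:
\begin{align}
W(\dd y|x)&=e^{-\rho d(x)}\lambda(x,y)^{\rho}\,V(\dd y|x),\label{eq:tilt}\\
\textstyle\sum_xP(x)\lambda(x,y)&=1.\label{eq:fixed}
\end{align}
The first is a rearrangement of the definition. The second is the fixed point property of the Augustin mean; see \cite[\S2.2]{spb} and \cite{augustin}. It implies that $\lambda$ is bounded. Integrating \eqref{eq:tilt} gives $d(x)=D_{1+\rho}(V(x)\|Q)$, and this also holds for $\rho=0$, when $V=W$. Thus $I_\alpha\le D_2(V\|Q|P)$.

Let $g(x,x')=\int\lambda(x,y)\lambda(x',y)\,Q(\dd y)$, so that $\ln g(x,x)=D_2(V(x)\|Q)$. Our codes work at rates above
\begin{equation}\label{eq:threshold}
R^*_\alpha(P)=\min\Big\{\tfrac34I_\alpha,\ \ \tfrac12D_2(V\|Q|P)+\tfrac14\ln\E\big[g(X,X')^2\big]\Big\},
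\end{equation}
where $X$ and $X'$ are independent with distribution $P$.

We call $P$ \emph{balanced} at order $\alpha$ if $d(x)=I_\alpha$ on its support. Every $P$ achieving the Augustin capacity $C_\alpha=\max_PI_\alpha(P;W)$ is balanced \cite{augustin}.

\subsection{The Sphere Packing Exponent and the RCU Bound}
The capacity $C_\alpha$ is continuous and nondecreasing on $(0,1]$, and $C_1=C$. The SPE and the random coding exponent are
\[
E_{sp}(R)=\sup_{\alpha\in(0,1)}\tfrac{1-\alpha}{\alpha}(C_\alpha-R),\qquad
E_r(R)=\max_{\alpha\in[1/2,1]}\tfrac{1-\alpha}{\alpha}(C_\alpha-R).
\]
The critical rate $\Rcr$ is the smallest rate above which they agree. Suppose that $C_{\alpha_0}<R<C_{\alpha_1}$ for some $0<\alpha_0<\alpha_1<1$. By \cite[Thm.~1]{spb}, every sequence of codes with $\ln M_n=nR+O(1)$ then satisfies
\begin{equation}\label{eq:spb}
\Pe\ge n^{-O(1)}e^{-nE_{sp}(R)}.
\end{equation}

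For $x\in\X^n$ and an output $y$, let $\pi(x,y)$ be the probability that a word drawn from $P^n$ has likelihood at least that of $x$. The RCU bound \cite{ppv} is
\[
\RCU(n,M,P)=\E\big[1\wedge M\pi(X,Y)\big],
\]
where $X\sim P^n$ and $Y$ is the corresponding output. For balanced $P$ it is at most Gallager's bound,
\begin{equation}\label{eq:gal}
\RCU(n,M,P)\le M^\rho e^{-n\rho I_\alpha}.
\end{equation}
To see this, let $\Lambda(x,y)=\prod_j\lambda(x_j,y_j)$. For fixed $y$ it is an increasing function of the likelihood, so $\pi\le1/\Lambda$ by \eqref{eq:fixed} and Markov's inequality. Now use $1\wedge z\le z^\rho$ and \eqref{eq:tilt}.

\subsection{Reed--Solomon Codes}\label{sec:rs}
Let $N\le q$, and let $M<q^N$ be a power of two. Put $k=\lfloor\log_qM\rfloor$ and $r=N-k$. Let $\C\subset\F_q^N$ consist of the values, at $N$ distinct points, of the polynomials of degree at most $k$ whose coefficient of degree $k$ lies in a fixed additive subgroup of size $M/q^k$. Then $\C$ is an additive group of size $M$ that contains the Reed--Solomon code $\C_0$ of dimension $k$. It has the following properties.
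\begin{enumerate}
\item[(R1)] Any $k$ coordinates of a uniform codeword are independent and uniform.
\item[(R2)] A nonzero codeword has weight at least $r$. For $|S|=s\ge r$, exactly $Mq^{s-N}$ codewords vanish outside $S$.
\end{enumerate}
Puncturing, shortening, and dualizing preserve the maximum distance separable (MDS) property \cite[Ch.~11]{ms}. In an MDS code of dimension $j$, a nonzero word has fewer than $j$ zeros, and $q^{j-z}$ words vanish on any given $z\le j$ positions.

\section{Explicit Codes For Memoryless Channels}\label{sec:main}
\begin{theorem}\label{thm:rcu}
Let $\alpha\in[\frac12,1]$, let $P$ be balanced at order $\alpha$, and let $R^*_\alpha(P)<R\le I_\alpha(P;W)$. For every $A>0$ and every size sequence $M_n$ of rate $R$, there is an explicit sequence of codes with
\[
\Pe\le\RCU(n,M_n,P)+n^{-A}M_n^{\rho}\,e^{-n\rho I_\alpha(P;W)}.
\]
\end{theorem}

\begin{corollary}\label{cor:exp}
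For every channel and every $R\in(\frac34C,C)$, there are explicit codes with $M_n\ge e^{nR}$ and $\Pe\le3e^{-nE_r(R)}$. If also $R>\Rcr$, their error probability is within a polynomial factor of the smallest possible.
\end{corollary}
\begin{proof}
Take $\alpha$ achieving $E_r(R)$ and $P$ achieving $C_\alpha$. Then $R\le C_\alpha\le C<\frac43R$. Let $M_n$ be the least power of two that is at least $e^{nR}$, and use Theorem~\ref{thm:rcu}, \eqref{eq:gal}, and \eqref{eq:spb}.
\end{proof}

\begin{corollary}\label{cor:normal}
Let $\varepsilon\in(0,1)$, and let a discrete channel have positive $\varepsilon$-dispersion $\mathsf V$. There are explicit codes with $\Pe\le\varepsilon$ and
\[
\ln M_n\ge nC+\sqrt{n\mathsf V}\,\Phi^{-1}(\varepsilon)-O(1),
\]
where $\Phi$ is the standard normal distribution function. If all transition probabilities are positive, then $\frac12\ln n$ can be added to the right side, and the result is optimal up to $O(1)$.
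\end{corollary}
\begin{proof}
Take $\alpha=1$, $R=C$, $A=1$, and a capacity achieving $P$ whose information variance is $\mathsf V$. Theorem~\ref{thm:rcu} gives $\Pe\le\RCU+1/n$. It is known that
\[
\RCU(n,M,P)\le\Phi\Big(\tfrac{\ln M-nC}{\sqrt{n\mathsf V}}\Big)+O(n^{-1/2}),
\]
see \cite{ppv}, and that $\ln M$ may be replaced by $\ln M-\frac12\ln n$ for positive channels \cite[\S3.4]{polyanskiy}. Choose the largest power of two for which the resulting bound is at most $\varepsilon$. The matching converse is in \cite{tt}.
\end{proof}

The next theorem drops the balance hypothesis. It applies to cost constraints, and it lets one replace an optimal $P$ by a rational approximation.

\begin{theorem}\label{thm:cost}
Let $\alpha\in[\frac12,1)$, let $P$ be any input distribution, and let $R^*_\alpha(P)<R\le I_\alpha(P;W)$. For every $\Delta>0$ and every size sequence of rate $R$, there is an explicit sequence of codes whose codeword compositions are within $\Delta$ of $P$ in total variation and which satisfy
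\[
\Pe\le e^{-n[\rho(I_\alpha(P;W)-R)-\Delta]}.
\]
\end{theorem}

The codes split the $n$ positions into $N$ blocks of length $b=\Theta(\ln n)$. A word $c\in\C$ is sent as $(\psi(c_1),\ldots,\psi(c_N))$, for one map $\psi:\F_q\to\X^b$. In \S\ref{sec:outer} we show that pairs of words of $\C$ cannot be told from independent pairs by products of functions with small Fourier coefficients. In \S\ref{sec:inner} we find an inner code that makes the relevant coefficients small. These two facts are combined in \S\ref{sec:pairs} and applied to the error probability in \S\ref{sec:error}.

We write the proofs for $n=Nb$. In general one uses blocks of lengths $b$ and $b+1$, with one inner code for each length. Nothing else changes, because every single block estimate holds for both lengths and Lemma~\ref{lem:outer} allows different functions in different blocks.

\subsection{The Outer Code}\label{sec:outer}
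\begin{lemma}\label{lem:outer}
Let $\C$ be as in \S\ref{sec:rs}, with $r\le k$. Let $\delta\in(0,1]$ and $\theta>0$ satisfy $q\theta^2\ge1$ and $q^r\theta^N\le1$. For $i=1,\ldots,N$, let $f_i:\F_q^2\to[0,\infty)$ and $\mu_i\in[0,2]$ satisfy
\begin{align}
f_i(a,a)&\le q\delta&&\forall a,\label{eq:a}\\
\tfrac1q\textstyle\sum_af_i(a,a+e)&\le\mu_i+\delta&&\forall e\ne0,\label{eq:b}\\
\Big|\tfrac1{q^2}\textstyle\sum_{a\ne a'}(f_i(a,a')-\mu_i)\chi(ua+u'a')\Big|&\le\theta^{|u|+|u'|}&&\forall(u,u')\ne(0,0).\label{eq:c}
\end{align}
Then
\[
\frac1{M^2}\sum_{c\ne c'\in\C}\ \prod_{i=1}^Nf_i(c_i,c_i')\le\prod_{i=1}^N(\mu_i+2\delta)+4\cdot12^Nq^r\theta^N.
\]
\end{lemma}
\begin{proof}
Write $c'=c+e$, and let $\Sigma_S$ be the contribution of the words $e$ whose support is exactly $S$. Put $s=|S|$. By (R2) we may assume $s\ge r$, and there are at most $Mq^{s-N}$ such words. By \eqref{eq:a}, the factors outside $S$ contribute at most $(q\delta)^{N-s}$.

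If $s\le k$, then the coordinates of $c$ in $S$ are independent by (R1), and \eqref{eq:b} gives
\begin{equation}\label{eq:small}
\Sigma_S\le\delta^{N-s}\prod_{i\in S}(\mu_i+\delta).
\end{equation}

Now let $s>k$. Let $h_i$ equal $f_i$ off the diagonal and $\mu_i$ on it. Since $h_i\ge0$,
\[
\Sigma_S\le\delta^{N-s}\,\E\prod_{i\in S}h_i(c_i,c_i+e_i),
\]
where $c$ is uniform on $\C$, and $e$ is independent and uniform on the codewords that vanish outside $S$. Let $\hat h_i(u,u')=q^{-2}\sum h_i(a,a')\chi(ua+u'a')$. By \eqref{eq:b} and \eqref{eq:c},
\[
0\le\hat h_i(0,0)\le\mu_i+\delta\le3,\qquad|\hat h_i(u,u')|\le\theta^{|u|+|u'|}\quad\text{for }(u,u')\neq(0,0).
\]
By Fourier inversion, the expectation is the sum of $\prod_{i\in S}\hat h_i(u_i,u'_i)$ over the pairs $(u,u')\in\F_q^S\times\F_q^S$ whose characters are trivial on all $(c,c+e)$. Such a character is in particular trivial for $c,e\in\C_0$. Therefore
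\[
u+u'\in\mathcal D_1,\qquad u'\in\mathcal D_2,
\]
where $\mathcal D_1$ is the dual of $\C_0$ punctured to $S$, and $\mathcal D_2$ is the dual of $\C_0$ shortened to $S$. These are MDS codes of dimensions $s-k$ and $r$. Since $\mathcal D_1\subset\mathcal D_2$, we also have $u\in\mathcal D_2$.

The pair $(0,0)$ contributes the right side of \eqref{eq:small} to $\Sigma_S$. Every other pair has a product of modulus at most $3^N\theta^{|u|+|u'|}$. The hypotheses give $\theta\le1$ and $q\theta\ge1$.

If $u'=0$, then $u\in\mathcal D_1$. The words $u$ with a given zero set of size $z<s-k$ have total weight $\sum\theta^{|u|}$ at most
\[
q^{s-k-z}\theta^{s-z}=q^r\theta^N(q\theta)^{s-N-z}\le q^r\theta^N .
\]
The case $u=0$ is symmetric.

If both are nonzero, assume by symmetry that $|u|\le|u'|$. For a given zero set of $u$, of size $z<r$, there are at most $q^{r-z}$ choices of $u$, and then $q^{s-k}$ choices of $u'$. Their total weight is at most
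\[
q^{r-z}q^{s-k}\theta^{2(s-z)}=(q^r\theta^N)^2(q\theta^2)^{s-N-z}\le q^r\theta^N .
\]

There are at most $2^N$ zero sets in each of the four cases. Hence \eqref{eq:small} holds for $s>k$ after adding $4\cdot6^Nq^r\theta^N$ to its right side. Summing over $S$ proves the lemma.
\end{proof}

\subsection{The Inner Code}\label{sec:inner}
Fix a rational $\epsilon>0$, and let $\ln q=\Theta(b)$. Let $\B\subset\X^b$ be the union of the composition classes whose $P^b$-probability is at least $q^{-\epsilon}$. Then $P^b(\B^c)\le(b+1)^{|\X|}q^{-\epsilon}$. By Pinsker's inequality, the words in $\B$ have compositions within $O(\sqrt\epsilon)$ of $P$.

We need a distribution $\nu$ on $\B$ such that
\begin{equation}\label{eq:nu}
\nu\le(1+q^{-\epsilon/2})P^b
\end{equation}
and all of its masses are multiples of $2^{-\ell}$, where $\log_2q\le\ell=O(b)$. It can be computed from $O(b)$ digits of $P$. Keep the classes whose estimated probability exceeds $2q^{-\epsilon}$, then normalize and round.

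Let $\T$ be the set of joint compositions of pairs in $\B^2$. Its size is polynomial in $b$. For $t\in\T$, let $\mathbf 1_t(x,x')$ be its indicator, and let $p_t$ and $\bar p_t$ be its probabilities under $P^b\otimes P^b$ and $\nu\otimes\nu$. Let $\omega_t$ be the largest of the numbers $\int\mathbf 1_t(x,\cdot)\,\dd\nu$ and $\int\mathbf 1_t(\cdot,x)\,\dd\nu$ over the support of $\nu$. Under $P^b$, each such conditional probability is either zero or $p_t$ divided by the probability of the class of $x$. So \eqref{eq:nu} gives
\begin{equation}\label{eq:omega}
\bar p_t\le\omega_t\le2q^\epsilon p_t,\qquad\bar p_t\le(1+3q^{-\epsilon/2})p_t .
\end{equation}

\begin{lemma}\label{lem:inner}
For large $b$, one can find in time $q^{O(1)}$ a map $\psi:\F_q\to\B$ such that, for all $t\in\T$, all $e\ne0$, and all $u,u'$,
\begin{align}
\Big|\sum_a\big[\mathbf 1_t(\psi(a),\psi(a+e))-\bar p_t\big]\Big|&\le q^\epsilon\sqrt{1+q\omega_t},\label{eq:I1}\\
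\Big|\sum_{a\ne a'}\big[\mathbf 1_t(\psi(a),\psi(a'))-\bar p_t\big]\chi(ua+u'a')\Big|&\le q^\epsilon\big(1+q\sqrt{\omega_t}+q^{3/2}\omega_t\ind{uu'=0}\big).\label{eq:I2}
\end{align}
\end{lemma}
Up to the factor $q^\epsilon$, these are the typical fluctuations of a random $\psi$. Bounded independence is enough to obtain them, so a sample space of polynomial size can be searched exhaustively. The proof is in the Appendix.

\subsection{Pairs of Codewords}\label{sec:pairs}
Let $\kappa,\gamma,\eta>0$. We call $K:\B^2\to[0,\infty)$ \emph{admissible} if it depends only on the joint composition of its arguments and
\[
\E K\le1+e^{-\eta b},\qquad K\le e^{b\kappa},\qquad\E K^2\le e^{b\gamma}.
\]
Here and below, expectations are over independent words with i.i.d.\ letters drawn from $P$. Functions are extended by zero whenever a block lies outside $\B$.

\begin{lemma}\label{lem:pairs}
Let $0<R\le\kappa$ and $\kappa+\gamma/2<2R$. For every sufficiently small rational $\epsilon>0$, all $\eta,A>0$, and every size sequence of rate $R$, there is an explicit sequence of codes in $\B^N$, with $Ne^{-\eta b}\le n^{-A}$, that has the following property.

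Let $K$ be admissible. Let $F:\B^N\times\B^N\to[0,\infty)$ depend only on the $N$ joint compositions of corresponding blocks, and let it be at most the product of the values of $K$ on these blocks. Then
\[
\frac1{M^2}\sum_{m\ne m'}F(x_m,x_{m'})\le\E F+n^{-A}.
\]
\end{lemma}
\begin{proof}
Choose $\Rin$, a rational multiple of $\ln2$, with $\kappa<\Rin<2R-\gamma/2$. Require
\[
4\epsilon\Rin<\min\{\Rin-\kappa,\ 2R-\gamma/2-\Rin\}.
\]
Let $b=\beta\lceil\log_2n\rceil$ for a large integer $\beta$, and let $q=2^{\lfloor b\Rin/\ln2\rfloor}$. Then $q$ is polynomial in $n$, and $q\ge N$ if $\beta$ is large. Since $R<\Rin<2R$, we have $1\le r\le k$. Concatenate $\C$ with the map $\psi$ of Lemma~\ref{lem:inner}. This code is explicit. Put
\[
\delta=3q^{2\epsilon}\sqrt{e^{b\kappa}/q},\qquad\theta=7q^{2\epsilon-1/2}e^{b\gamma/4}.
\]
Then $\delta$ is exponentially small in $b$, and $q\theta^2\ge1$. Moreover,
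\begin{equation}\label{eq:rate}
\tfrac1n\ln(q^r\theta^N)\to\tfrac12\big(\Rin+\gamma/2-2R\big)+2\epsilon\Rin<0 .
\end{equation}

Let $K_t$ be the value of $K$ on $t$. We claim that $f_t(a,a')=K_t\mathbf 1_t(\psi(a),\psi(a'))$ and $\mu_t=K_t\bar p_t$ satisfy the hypotheses of Lemma~\ref{lem:outer}. Admissibility and \eqref{eq:omega} give
\[
\mu_t\le2,\qquad K_t\le e^{b\kappa}\le q,\qquad K_t\omega_t\le4q^\epsilon,\qquad K_t^2\omega_t\le2q^\epsilon e^{b\gamma}.
\]
Thus \eqref{eq:a} holds. By \eqref{eq:I1}, the left side of \eqref{eq:b} exceeds $\mu_t$ by at most
\[
q^\epsilon\Big(K_t/q+\sqrt{K_t\cdot K_t\omega_t/q}\Big)\le\delta .
\]
By \eqref{eq:I2}, the left side of \eqref{eq:c} is at most
\[
3q^{2\epsilon-1}e^{b\gamma/2}+4q^{2\epsilon-1/2}\ind{uu'=0}.
\]
This is at most $\theta^2$ when $uu'\ne0$. It is at most $\theta$ otherwise, because $e^{b\gamma/2}\le q$. The claim follows.

By hypothesis, $F$ equals $\phi(\mathbf t)\prod_iK_{t_i}$ on the pairs with block joint compositions $\mathbf t\in\T^N$, for some $\phi:\T^N\to[0,1]$. Applying Lemma~\ref{lem:outer} once for each $\mathbf t$ gives
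\[
\frac1{M^2}\sum_{m\ne m'}F(x_m,x_{m'})\le\sum_{\mathbf t}\phi(\mathbf t)\prod_i(\mu_{t_i}+2\delta)+4(12|\T|)^Nq^r\theta^N .
\]
The last term is exponentially small in $n$, by \eqref{eq:rate} and $|\T|^N=e^{o(n)}$.

By \eqref{eq:omega}, $\mu_t+2\delta\le K_tp_t+\delta_1$, where $\delta_1=2\delta+6q^{-\epsilon/2}$. Also $\E F=\sum_{\mathbf t}\phi(\mathbf t)\prod_iK_{t_i}p_{t_i}$. Hence the first term exceeds $\E F$ by at most
\[
(\E K+|\T|\delta_1)^N-(\E K)^N\le N|\T|\delta_1\big(1+e^{-\eta b}+|\T|\delta_1\big)^N .
\]
The quantities $|\T|\delta_1$ and $e^{-\eta b}$ decay exponentially in $b$, at rates that do not depend on $\beta$. For large $\beta$, this bound is therefore at most $n^{-A}/2$, and $Ne^{-\eta b}\le n^{-A}$.
\end{proof}

\subsection{The Error Probability}\label{sec:error}
Fix $\alpha$, $P$, and $R$ as in either theorem. Let $\lambda_b$ be the product of $\lambda$ over a block. We choose $\kappa$, $\gamma$, and a cap $H$ according to which term of \eqref{eq:threshold} is below $R$.

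\emph{Case 1:} $R>\frac34I_\alpha$. Pick $I_\alpha<\kappa_0<\kappa<\frac43R$. Put $\gamma=\kappa$ and $H=e^{b\kappa_0}$.

\emph{Case 2:} $R$ exceeds the second term. Pick $\kappa>D_2(V\|Q|P)$ and $\gamma>\ln\E[g^2]$ with $\kappa+\gamma/2<2R$. Put $H=\infty$.

In both cases $R\le\kappa$ and $\kappa+\gamma/2<2R$. Let $\tilde\lambda=\lambda_b\wedge H$ and $\vartheta=(\lambda_b/\tilde\lambda)^\rho$, with $0/0=1$. For $x,x'\in\B$, define
\[
K^0(x,x')=\int\vartheta(x,y)\,V^b(\dd y|x),\qquad
K(x,x')=\int\vartheta(x,y)\tilde\lambda(x',y)\,V^b(\dd y|x).
\]

\begin{lemma}\label{lem:kernel}
For every sufficiently small $\epsilon$ there is an $\eta>0$ such that, for large $b$, both $K^0$ and $K$ are admissible and
\begin{equation}\label{eq:cap}
\int\ind{\lambda_b>H}\,\vartheta(x,y)\,V^b(\dd y|x)\le e^{-\eta b}\qquad\forall x\in\B .
\end{equation}
\end{lemma}
\begin{proof}
In Case 1, choose a positive $\zeta\ge\rho$ with $D_{1+\zeta}(V\|Q|P)<\kappa_0$. If $\rho>0$, take $\zeta=\rho$. If $\rho=0$, any small $\zeta$ will do, because $\lambda$ is bounded. The integrand in \eqref{eq:cap} is at most $(\lambda_b/H)^\zeta$. So the integral is at most $\exp\big(b\zeta[D_{1+\zeta}(V\|Q|\hat P)-\kappa_0]\big)$, where $\hat P$ is the composition of $x$. This proves \eqref{eq:cap} for small $\epsilon$. In Case 2, \eqref{eq:cap} is trivial.

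It follows that $K^0\le1+e^{-\eta b}$, so $K^0$ is admissible. By \eqref{eq:fixed}, the mean of $\tilde\lambda(X',y)$ is at most one, so $\E K\le1+e^{-\eta b}$.

In Case 1, $K\le2H$, and hence $\E K^2\le4H$. In Case 2, $K(x,x')=\prod_jg(x_j,x'_j)$, so $\E K^2\le(\E[g^2])^b$. By the Cauchy--Schwarz inequality, $K(x,x')^2\le K(x,x)K(x',x')$. Finally, $K(x,x)=e^{bD_2(V\|Q|\hat P)}\le e^{b\kappa}$ for small $\epsilon$.
\end{proof}

Let $\Lambda$, $\tilde\Lambda$, and $\Theta$ be the products of $\lambda_b$, $\tilde\lambda$, and $\vartheta$ over the $N$ blocks. We write $\tilde\Lambda'$ for $\tilde\Lambda(x',y)$. We analyze the decoder that maximizes $\tilde\Lambda$, counting ties as errors. Put
\[
\G=M^\rho\max_{x\in\B^N}e^{-\rho\sum_jd(x_j)} .
\]
By \eqref{eq:tilt}, for $x\in\B^N$,
\begin{equation}\label{eq:measure}
W^n(\dd y|x)\le\G\,(\tilde\Lambda/M)^\rho\,\Theta\,V^n(\dd y|x).
\end{equation}

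\begin{proof}[Proof of Theorem~\ref{thm:cost}]
Use the code of Lemma~\ref{lem:pairs} with $A=1$. An error requires either $\tilde\Lambda<M$, or $\tilde\Lambda'\ge\tilde\Lambda\ge M$ for the codeword $x'$ of another message. In the first event $(\tilde\Lambda/M)^\rho\le1$. In the second, $(\tilde\Lambda/M)^\rho\le\tilde\Lambda'/M$. Hence \eqref{eq:measure} and Lemmas~\ref{lem:pairs} and~\ref{lem:kernel} give
\begin{equation}\label{eq:simple}
\Pe\le\G\Big[(1+e^{-\eta b})^N+\frac1{M^2}\sum_{m\ne m'}\prod_{i=1}^NK(x_{m,i},x_{m',i})\Big]\le3\G ,
\end{equation}
where $x_{m,i}$ is the $i$th block of $x_m$. All codewords have compositions within $O(\sqrt\epsilon)$ of $P$, so $\sum_jd(x_j)\ge n(I_\alpha-O(\sqrt\epsilon))$. It remains to take $\epsilon$ small.
\end{proof}

\begin{remark}\label{rem:Q}
In Case 2, the fixed point property was used only to bound $\E K$. Let $Q$ be any probability measure that dominates the $W(x)$ and for which $g$ is finite, and suppose that
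\[
\tfrac12D_2(V\|Q|P)+\tfrac14\ln\E[g^2]<R\le D_\alpha(W\|Q|P).
\]
Then $\bar g=\E g\ge1$, and $K/\bar g^{\,b}$ is admissible. So \eqref{eq:simple} holds with $3\G\bar g^{\,n}$ on the right, and Theorem~\ref{thm:cost} holds with the exponent $\rho(D_\alpha(W\|Q|P)-R)-\ln\bar g-\Delta$.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm:rcu}]
Since $P$ is balanced, $\G=M^\rho e^{-n\rho I_\alpha}$, and $\pi(x,y)$ is the probability that $\Lambda(X',y)\ge\Lambda(x,y)$. Let $\tilde\pi$ be defined in the same way with $\tilde\Lambda$. By \eqref{eq:fixed} and Markov's inequality, $\pi\le1/\Lambda$ and $\tilde\pi\le1/\tilde\Lambda$.

Put $B=A+1$, and use the code of Lemma~\ref{lem:pairs} with $2B$ in place of $A$. Let $\mathcal U$ be the set of $(x,y)$ for which $\lambda_b\le H$ in every block. Define
\[
\mathcal G=\{\tilde\Lambda\ge M\}\cup\big(\mathcal U\cap\{M\pi\le1,\ \Lambda\ge Mn^{-B}\}\big),
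\]
and let
\[
F_1(x,x')=\tfrac1{\G}\,W^n(\mathcal G^c|x),\qquad
F_2(x,x')=\tfrac{M}{\G n^{B}}\,W^n\big(\mathcal G\cap\{\tilde\Lambda'\ge\tilde\Lambda\}\,\big|\,x\big).
\]
Both functions are invariant under simultaneous permutations within the blocks, so they depend only on the block joint compositions.

On $\mathcal G^c$ we have $\tilde\Lambda<M$. Thus \eqref{eq:measure} bounds $F_1$ by the product of $K^0$ over the blocks, and in particular $F_1\le2$. On $\mathcal G$ we have $\tilde\Lambda\ge Mn^{-B}$, so $\tilde\Lambda'\ge\tilde\Lambda$ implies $(\tilde\Lambda/M)^\rho\le n^B\tilde\Lambda'/M$. Thus $F_2$ is bounded by the product of $K$. The union bound gives
\[
\Pe\le\frac{\G}{M^2}\sum_{m,m'}F_1(x_m,x_{m'})+\frac{\G n^B}{M^2}\sum_{m\ne m'}F_2(x_m,x_{m'}).
\]
Applying Lemma~\ref{lem:pairs} to each sum, we obtain
\begin{equation}\label{eq:Z}
\Pe\le\E\big[\ind{X\in\B^N}Z\big]+\G\big(2/M+2n^{-B}\big),\qquad Z=\mathbf 1_{\mathcal G^c}+\mathbf 1_{\mathcal G}M\tilde\pi ,
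\end{equation}
where $X\sim P^n$ and $Y$ is its output through $W$. It remains to compare $Z$ with $1\wedge M\pi$.

Off $\mathcal U$, the set $\mathcal G$ is $\{\tilde\Lambda\ge M\}$, so $Z\le1\wedge(M/\tilde\Lambda)\le(M/\tilde\Lambda)^\rho$. By \eqref{eq:measure} and \eqref{eq:cap}, this part contributes at most
\[
\G\,Ne^{-\eta b}(1+e^{-\eta b})^N\le2\G n^{-B}.
\]

On $\mathcal U$ we have $\tilde\Lambda=\Lambda$ and $\Theta=1$. Also $\tilde\pi\le\pi$, because $\tilde\Lambda'\le\Lambda(x',y)$. Since $\Lambda\ge M$ implies $M\pi\le1$,
\[
Z\le(1\wedge M\pi)+\ind{M\pi\le1,\ \Lambda<Mn^{-B}} .
\]
The first term contributes at most $\RCU(n,M,P)$. For the second, use \eqref{eq:measure} and $V^n(\dd y|x)=\Lambda\,Q^n(\dd y)$. Its contribution is at most
\[
\G\,Mn^{-B}\int P^n\{x:\pi(x,y)\le1/M\}\,Q^n(\dd y)\le\G n^{-B},
\]
because $P^n\{x:\pi(x,y)\le z\}\le z$ for every $y$ and $z$.

Substituting in \eqref{eq:Z} gives $\Pe\le\RCU(n,M,P)+6\G n^{-A-1}$, which proves the theorem.
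\end{proof}

\section{Examples}\label{sec:examples}
The first term of \eqref{eq:threshold} gives the range $R>\frac34C$ for every channel. We now show that, for two standard families, the second term lets the codes reach the critical rate.

\subsection{Binary Input Symmetric Channels}
\begin{example}\label{eg:bms}
Let $\X=\{-1,1\}$, and suppose that an involution of the output space exchanges $W(1)$ and $W(-1)$. This includes the binary symmetric channel, the erasure channel, and the binary input Gaussian channel. The uniform $P$ achieves $C_\alpha$ at every order.

Let $R>0$ and $\Rcr\le R<C$. By \cite[Lemma~2]{spb}, there is an $\alpha\in[\frac12,1)$ with
\[
R=I_1(P;V),\qquad E_{sp}(R)=\rho(I_\alpha-R).
\]
By \eqref{eq:fixed}, $\lambda(x,y)=1+x\,\xi(y)$ for some function $\xi$ with $|\xi|\le1$, and $\xi$ is symmetrically distributed under $Q$. Let $\tau=\int\xi^2\,\dd Q\in(0,1]$. Then $g(x,x')=1+\tau xx'$, so
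\[
2R^*_\alpha(P)\le\ln(1+\tau)+\tfrac12\ln(1+\tau^2).
\]
On the other hand, by Jensen's inequality,
\[
2R=\sum_{j\ge1}\frac{\int\xi^{2j}\,\dd Q}{j(2j-1)}\ge\tau+\frac{\tau^2}6 .
\]
The function $\tau+\tau^2/6-\ln(1+\tau)-\frac12\ln(1+\tau^2)$ vanishes at zero. Its derivative is
\[
\tau\Big[\frac13-\frac{\tau(1-\tau)}{(1+\tau)(1+\tau^2)}\Big]\ge\frac{\tau}{12}.
\]
Hence $R>R^*_\alpha(P)$, and Theorem~\ref{thm:rcu} applies. \emph{At every rate between the critical rate and the capacity, there are explicit codes with $M_n\ge e^{nR}$ and $\Pe\le3e^{-nE_{sp}(R)}$.}

For discrete channels and $R>\Rcr$, more is true. The RCU bound has order $n^{-(1+\rho)/2}e^{-nE_{sp}(R)}$ for nonsingular channels, and $n^{-1/2}e^{-nE_{sp}(R)}$ for singular ones \cite{scarlett}. No code has an error probability of smaller order \cite{altug}. Taking $A=2$, we see that the explicit codes are optimal up to a constant factor.
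\end{example}

\subsection{Gaussian Channels}
\begin{example}\label{eg:gauss}
Consider the additive Gaussian noise channel with a power constraint on each codeword, and a rate $R$ between its critical rate and its capacity. Scale the input so that the power constraint is one, and let $\varphi$ be the standard Gaussian distribution.

By \cite[Example~1]{spb}, there are an $\alpha\in[\frac12,1)$ and a centered Gaussian $Q$ with the following properties. The tilted channel $V$ is linear and Gaussian, and it maps $\varphi$ to $Q$. If $\tau\in(0,1)$ is the squared correlation between its input and its output, then
\[
R=-\tfrac12\ln(1-\tau),\qquad E_{sp}(R)=\rho\big(D_\alpha(W\|Q|\varphi)-R\big).
\]
Here $g$ is the Mehler kernel
\[
g(x,x')=\frac1{\sqrt{1-\tau^2}}\exp\Big(\frac{2\tau xx'-\tau^2(x^2+x'^2)}{2(1-\tau^2)}\Big).
\]
Under $\varphi\otimes\varphi$ we have $\E g=1$ and $\E[g^2]=1/(1-\tau^2)$. Also $D_2(V\|Q|\varphi)=\frac{\tau}{1+\tau}-\frac12\ln(1-\tau^2)$. Therefore
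\[
2R-D_2(V\|Q|\varphi)-\tfrac12\ln\E[g^2]=\ln(1+\tau)-\frac{\tau}{1+\tau}>0 .
\]

Let $P$ be obtained by rounding a standard Gaussian variable toward zero, to a fine and wide finite grid. Its power is less than one. The function $g^2$ is at most a constant times $\exp\big(\frac{\tau}{1+\tau}(x^2+x'^2)\big)$, which is integrable under $\varphi\otimes\varphi$. The functions $d(x)$ and $\ln g(x,x)$ are affine in $x^2$. By dominated convergence, $\E g$, $\E[g^2]$, $D_2(V\|Q|P)$, and $D_\alpha(W\|Q|P)$ tend to their Gaussian values as the grid is refined and widened. We may then perturb $P$ to make it rational.

Remark~\ref{rem:Q} now applies, and the codewords meet the power constraint once their compositions are close enough to $P$. \emph{At every signal to noise ratio, every rate between the critical rate and the capacity, and every $\Delta>0$, there are explicit codes with $\Pe\le e^{-n(E_{sp}(R)-\Delta)}$.} At these rates $E_{sp}$ is the reliability function \cite{shannon59}.
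\end{example}

\section{Discussion}\label{sec:discussion}
The random coding argument uses only pairs of codewords, and a pair of messages already carries $2nR$ nats of randomness. We have shown that this randomness can replace the random choice of the code. The inequality $\Rin+\gamma/2<2R$ in Lemma~\ref{lem:pairs} states how much of it our proof needs. The inner code has to be nonlinear for this purpose. With a linear one, $f_i(a,a')$ would depend on $a+a'$ alone for a symmetric channel, and averaging over the transmitted word would gain nothing.

For binary codes of rate at least half a bit, the principle can be seen directly. Encode $a\in\F_{2^k}$ as $a$ followed by $r\le k$ bits of $a^3$. Codes of this form are used for error detection in \cite{karpovsky}. For $e\ne0$, the map $a\mapsto(a+e)^3+a^3$ is two to one \cite{nyberg}. So any fixed nonzero binary vector, added to a random codeword, gives another codeword with probability at most $2M2^{-n}$. The average distance distribution is therefore at most twice the binomial one, which is all that bounds such as \cite{poltyrev} require. In particular, below the Gilbert--Varshamov rate for a given relative distance, all but an exponentially small fraction of these codewords have no neighbor within that distance. We do not know whether this consequence has been recorded. The example does not extend to lower rates, asymmetric channels, or cost constraints, and that is where the concatenated construction is needed.

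Two problems remain. The first is to reach the critical rate for every channel. When $E_r(R)>R$, an average error probability of $e^{-nE_r(R)}$ forces every single codeword to have an exponentially small error probability. Averaging over the messages is then unlikely to be enough.

The second is decoding. The metric is a product over the blocks, so the trellis of $\C$ gives a decoder with running time $e^{n(\Rin-R)+o(n)}$. The exponent $\Rin-R$ can be made small near the capacity, but the time is still exponential. Our results show that a deterministic polynomial time construction costs nothing in error exponent at these rates. Whether polynomial time decoding also costs nothing is open.

\appendices
\section{Omitted Proofs}
\begin{proof}[Proof of Lemma~\ref{lem:inner}]
Fix an integer $j>2/\epsilon$. Evaluate a uniformly random polynomial of degree less than $4j$ over $\F_{2^\ell}$ at $q$ distinct points. Then apply a fixed map that carries the uniform distribution on $\F_{2^\ell}$ to $\nu$. This gives $4j$-wise independent words $X_a=\psi(a)$, $a\in\F_q$, each with distribution $\nu$. The sample space has $2^{4j\ell}=q^{O(1)}$ points.

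We show that each sum in \eqref{eq:I1} and \eqref{eq:I2} has $L^{2j}$ norm at most a constant, depending on $j$, times $q^{-\epsilon}$ times the corresponding right side. By Markov's inequality, each of the at most $2q^2|\T|$ inequalities then fails with probability $O(q^{-4})$. So some point of the sample space satisfies all of them, and exhaustive search finds it in time $q^{O(1)}$.

Every term of a $2j$th moment involves at most $4j$ of the words, so we may treat the words as independent. We drop the index $t$.

For \eqref{eq:I1}, the pairs $\{a,a+e\}$ partition $\F_q$. The sum thus has $q/2$ independent centered terms, each bounded by $2$ and with variance at most $4\omega$. By Rosenthal's inequality, its $L^{2j}$ norm is $O(\sqrt{1+q\omega})$.

For \eqref{eq:I2}, use the Hoeffding decomposition
\[
\mathbf 1_t(x,x')-\bar p=h_1(x)+h_2(x')+\Psi(x,x').
\]
Here $h_1$ and $h_2$ are centered and bounded by $\omega$, and $\Psi$ has mean zero in each variable separately. Moreover,
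\begin{equation}\label{eq:Psi}
|\Psi|\le2,\qquad\E|\Psi(x,X)|\le4\omega,\qquad\E|\Psi(X,x)|\le4\omega,\qquad\E\Psi^2\le\omega .
\end{equation}
The contribution of $h_1$ is $\sum_ah_1(X_a)\chi(ua)\big(q\ind{u'=0}-\chi(u'a)\big)$. Its norm is $O(q^{3/2}\omega)$ if $u'=0$, and $O(\sqrt q\,\omega)=O(q\sqrt\omega)$ otherwise. The contribution of $h_2$ is bounded in the same way.

What remains is $U=\sum_{a\ne a'}\chi(ua+u'a')\Psi(X_a,X_{a'})$. General moment bounds for such sums are in \cite{glz}, but a direct count suffices here. The terms of $\E U^{2j}$ correspond to loopless multigraphs with $2j$ edges whose vertices lie in $\F_q$. A term vanishes if some vertex has degree one. Otherwise the multigraph has $v\le2j$ vertices, and each of its components has a connected spanning subgraph with exactly one cycle, possibly of length two.

Bound the edges outside these subgraphs by $2$. Integrate out the leaves one at a time, each at a cost of at most $4\omega\le4\sqrt\omega$, by \eqref{eq:Psi}. A remaining cycle of length $w$ is the trace of a product of $w$ operators whose Hilbert--Schmidt norms are at most $\sqrt\omega$, so it contributes at most $\omega^{w/2}$. The term is therefore $O(\omega^{v/2})$. There are $O(q^v)$ terms with $v$ vertices. Hence
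\[
\E U^{2j}=O\Big(\max_{v\le2j}(q\sqrt\omega)^v\Big)=O\big((1+q\sqrt\omega)^{2j}\big),
\]
as required.
\end{proof}

\end{document}
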